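\documentclass[aps,english,amsmath]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Greatest common divisor law for neural circuits with arbitrary delays and refractoriness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The greatest common divisor (GCD) of the loops of a neural circuit predicts its synchronized clusters when the delays are matched, the stimuli are simultaneous and the refractory period is short. We remove these three restrictions for strongly connected circuits of all-or-none excitable nodes with a common refractory period. For any real delays and any finite stimulus, activity either stops or becomes exactly periodic after a finite time. The circuit selects a set of pacemaker loops, and the GCD law holds for these loops. The possible firing rates are characterized exactly by divisibility up to the refractory period. A circuit with two loops responds to one stimulus by executing Euclid's algorithm until the remainder falls below the refractory period. We also obtain the growth rate of the longest period with circuit size, and a tolerance to delay fluctuations with an optimal constant. All results are proved, and they correct the existing extension of the GCD rule to refractory nodes.
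\end{abstract}

\maketitle

\section{Introduction}
Distant groups of neurons can fire in zero-lag synchronization (ZLS) although signals take many milliseconds to travel between them. Kanter et al.\ \cite{kanter} related this effect to a nonlocal quantity, the GCD of the loops of the circuit. Their simulations and mixing argument indicate that one stimulus produces GCD clusters, and that simultaneous stimuli can produce any common divisor. The rule was also observed in circuits of cultured neurons \cite{vardi1}. It presupposes a common unit of delay, which generic real delays do not have, and stimuli applied at different times were left as an open problem in \cite{kanter}.

Later work examined the limits of the rule. Rosin et al.\ \cite{rosin} found in electronic circuits that mismatched delays can lead to fast incoherent firing, and proposed a modified GCD rule for long refractory periods. Vardi et al.\ \cite{vardi2} observed that a mismatched circuit with two loops can degenerate to its faster route, and competing pacemaker loops appear in simulations of excitable networks \cite{mcgraw}. Panchuk et al.\ \cite{panchuk} estimated resonance conditions for two neurons with unequal delays. The closest rigorous results concern discrete time \cite{ggh,ahn,gls}. In particular, Gravner, Lyu and Sivakoff \cite{gls} proved that the firing rate of the three-state excitable automaton on an undirected graph is the largest winding number per link over all loops, the winding numbers being fixed by the initial state.

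We are not aware of a law that covers directed circuits with arbitrary real delays. Such circuits have infinitely many states, so even periodicity is in question, and their winding numbers are not conserved. We show that refractoriness makes the winding numbers monotone, and derive the general law from this fact.

\section{Neuronal circuit}
A circuit is a strongly connected directed graph with $N$ nodes and finitely many links. A link $e:u\to v$ has a delay $\tau_e>0$, which includes the response time of $v$. Reciprocal links and self-feedback are allowed. A loop $C$ is a directed cycle without repeated nodes, and $L(C)$ is its total delay. All nodes have the same refractory period $r>0$, which may be longer or shorter than the delays.

A spike of $u$ at time $t$ gives an input to $v$ at time $t+\tau_e$. For $t>0$,
\begin{equation}
v \text{ fires at } t \iff v \text{ receives an input at } t \text{ and did not fire in } (t-r,t).
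\label{rule}
\end{equation}
An input that does not coincide with a spike of its target is said to be discarded. A stimulus is any finite set of spikes at times $t\le 0$ in which the spikes of each node are at least $r$ apart. A single stimulus is one spike at $t=0$.

Rule (\ref{rule}) is exact for integrate-and-fire neurons that rest below threshold, receive suprathreshold pulses and have an absolute refractory period. It idealizes the one-neuron nodes of \cite{kanter} and the electronic nodes of \cite{rosin}; see also \cite{silva}. All our statements concern this rule.

The stimulus determines the spike trains uniquely, by induction over time intervals of length $\min_e\tau_e$. To identify a proposed continuation of the stimulus as the solution, it therefore suffices to check three conditions which together restate (\ref{rule}):
\begin{itemize}
\item[(i)] the spikes of each node are at least $r$ apart;
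\item[(ii)] each spike at $t>0$ coincides with an input;
\item[(iii)] each input at $t>0$ follows a spike of its target by a time in $[0,r)$.
\end{itemize}

\section{Pacemaker GCD-clusters}
Consider loops of $5\tau$ and $8\tau$ which share one node, and give this node a single stimulus. For $r\le\tau$ no input is discarded, and the circuit reaches ZLS because GCD$(5,8)=1$. For $r=2.5\tau$ the node fires at $0,5\tau,8\tau,13\tau,16\tau,\dots$, and the inputs from the short loop at $10\tau,18\tau,\dots$ are discarded. The long loop now sets the period on its own. Every circuit makes a selection of this kind. Let $t_v(1)<t_v(2)<\dots$ be the spike times of node $v$.

\medskip\noindent\textbf{Theorem 1.} \emph{For any circuit, delays and stimulus, either activity stops after a finite time or all nodes fire forever. In the second case the following hold.}

\emph{(a) There are integers $k_e$ such that, for all large $n$ and every link $e:u\to v$,
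\begin{equation}
0\le t_u(n-k_e)+\tau_e-t_v(n)<r,
\label{lock}
\end{equation}
and for each $v$ and large $n$ at least one link into $v$ gives equality on the left.}

\emph{(b) Let $k(C)=\sum_{e\in C}k_e$. All nodes have the same mean interspike interval,
\begin{equation}
T=\min_{C:\,k(C)>0}\frac{L(C)}{k(C)}\ \ge r .
\label{T}
\end{equation}
The loops that attain the minimum, called pacemaker loops, are exactly the loops on which only finitely many inputs are discarded.}

\emph{(c) Join pacemaker loops that share nodes into connected groups, and let $G_j$ be the GCD of the delays of the pacemaker loops in group $j$. After a finite time, all nodes of a group fire time-shifted copies of one train of period $G_j$, and the whole circuit is exactly periodic with period
\begin{equation}
P=\mathrm{LCM}(G_1,G_2,\dots).
\label{P}
\end{equation}}

The winding number $k(C)$ counts the spikes that circulate in $C$. The GCDs and their least common multiple (LCM) exist because the delay of every pacemaker loop is a multiple of $T$. The shortest periods may be proper divisors of $G_j$ and $P$.

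\medskip\noindent\emph{Proof of (a).} Fix a link $e:u\to v$ and a spike $t_u(n)>0$. By (i) and (iii), the window
\[
\big(\,t_u(n)+\tau_e-r,\ t_u(n)+\tau_e\,\big]
\]
contains exactly one spike of $v$. Call it the image of the spike of $u$, and write its index as $n+k_e(n)$. The spikes of $u$ are at least $r$ apart, so their windows are disjoint and later spikes have strictly later images. Hence
\begin{equation}
k_e(n+1)\ge k_e(n).
\label{mono}
\end{equation}
It also follows that $v$ fires forever if $u$ does. By strong connectivity, either all nodes fire forever or none does.

Assume that all do. The link $e$ lies on a loop $C=(e_1,\dots,e_m)$ with $e_1=e$. Start from a spike $t_u(n)>mr$ and take successive images around $C$. Their times stay positive, since an image precedes its source by less than $r$, if at all. Their indices are $n_i=n_{i-1}+k_{e_i}(n_{i-1})$ with $n_0=n$. The last image is a spike of $u$ no later than $t_u(n)+L(C)$, so by (i)
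\[
\sum_{i=1}^m k_{e_i}(n_{i-1})=n_m-n\le L(C)/r .
\]
By (\ref{mono}) each term is bounded below independently of $n$, so the first term is bounded above. The nondecreasing integer sequence $k_e(n)$ is therefore eventually a constant $k_e$, which gives (\ref{lock}). By (ii), every sufficiently late spike of $v$ coincides with an input and is the image of the spike that sent it. This gives the equality. $\square$

\medskip
Part (a) reduces the late dynamics to $t_v(n)=\min_e[t_u(n-k_e)+\tau_e]$, a linear recursion in min-plus algebra. Parts (b) and (c) then have the form of the cyclicity theorem of that algebra \cite{cohen}. Here $k(C)$ may be zero or negative when some delays are shorter than $r$, so we give a direct proof in the Appendix.

Theorem 1 also identifies the clusters. Along a link of a pacemaker loop the train is shifted by exactly $\tau_e$. Two nodes of a group are thus in ZLS precisely when a path of such links between them has a delay that is a multiple of the shortest period of the train. If all delays equal $\tau$, the number of clusters in group $j$ is the least $m\geq 1$ for which $m\tau$ is a period, and this number divides $G_j/\tau$. For simultaneous stimuli and $r\le\tau$, no input is discarded and every loop is a pacemaker. The common divisor rule of \cite{kanter} is this special case.

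\section{Nonlocal selection of the period}
Two different pacemaker loops satisfy $k(C')L(C)=k(C)L(C')$, which is a nontrivial integer relation between the delays. Such relations hold only on a set of measure zero. Hence, \emph{for almost all delays, every sustained state has exactly one pacemaker loop, and the entire circuit repeats with the delay of that loop.} Under rule (\ref{rule}), mismatched delays can give fast and irregular firing, like that reported in \cite{rosin}, but they cannot give persistent aperiodic firing.

With equal delays several groups can coexist, and the period can far exceed the length of any loop. The construction below gives, for instance, an oriented circuit with 54 nodes, GCD $=1$ and $r=2\tau$ whose shortest period is $630\tau$. Combining rings of coprime lengths is a familiar way to obtain long periods \cite{goles}. Theorem 1 shows that no other circuit does substantially better.

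\medskip\noindent\textbf{Theorem 2.} \emph{Let all delays equal $\tau$, let all stimulus times be multiples of $\tau$, and fix $\rho=\lceil r/\tau\rceil\ge2$. Let $P_{\max}$ be the largest value of the shortest period over all sustained states of circuits with at most $N$ nodes. As $N\to\infty$,
\begin{equation}
\ln (P_{\max}/\tau)\sim\sqrt{\frac{N\ln N}{\rho+1}} .
\end{equation}}

\noindent\emph{Proof.} Set $\tau=1$, so that all spike times are integers. Let $\lambda(n)$ be the largest LCM of positive integers whose sum is at most $n$. Landau proved that $\ln\lambda(n)\sim\sqrt{n\ln n}$ \cite{landau}.

All interspike intervals are at least $\rho$. If $T=\rho$, they all equal $\rho$ in the periodic state. Otherwise $T=p/q$ in lowest terms with $p\ge\rho+1$. By (\ref{T}), $p$ divides the length of every pacemaker loop, so $G_j=pm_j$ with integers $m_j$. The groups are disjoint, so $\sum_j pm_j\le N$. Thus $P\le N\lambda(\lfloor N/(\rho+1)\rfloor)$.

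For the lower bound put $T=\rho+1$, and take a central ring $h_0,\dots,h_\rho$ in which $h_i$ fires at the times $nT+i$. For each $m_j\ge2$ add a ring of $m_jT$ nodes. One of its nodes, $z_j$, fires at $nT+1$ when $m_j$ divides $n$ and at $nT$ otherwise, and the other nodes relay this train. Its intervals are at least $\rho$ and its shortest period is $m_jT$. Add the links $h_0\to z_j$ and $z_j\to h_1$. Each of their inputs follows a spike of the target by $0$ or $1<r$. Hence (i)--(iii) hold, with a sufficiently long segment of these trains as the stimulus. The circuit has $T(1+\sum_j m_j)$ nodes and shortest period $T\,\mathrm{LCM}(m_j)$, so $P_{\max}\ge\lambda(\lfloor N/(\rho+1)\rfloor-1)$. The logarithms of the two bounds have the same asymptotics. $\square$

\medskip
The example with 54 nodes has $\rho=2$ and $m_j=2,3,5,7$.

\section{Complex external stimuli}
Stimuli applied at different times can select states that correspond to no common divisor. Take the ring $A\to B\to C\to D\to A$ with the extra link $C\to A$, delays of 20 ms and $r=8$ ms. Its loops have three and four links, and a single stimulus leads to ZLS. Now let every node fire with period $80/3$ ms, each node repeating the train of its predecessor on the ring 20 ms later. The input on the extra link arrives $20/3$ ms after a spike of $A$ and is discarded. This state persists and has four clusters. The next theorem finds all firing rates that a circuit can sustain.

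\medskip\noindent\textbf{Theorem 3.} \emph{A number $T$ is the mean interspike interval of some sustained state if and only if $T\ge r$ and there are phases $\theta_v$ such that the remainders
\begin{equation}
s_e=(\theta_u+\tau_e-\theta_v)\bmod T,\qquad e:u\to v,
\label{res}
\end{equation}
all lie in $[0,r)$, and every node has an incoming link with $s_e=0$. Every such $T$ is realized by a state in which all interspike intervals equal $T$.}

\medskip\noindent\emph{Proof.} In a sustained state, $x_v(n)=t_v(n)-nT$ is eventually periodic by Theorem 1. With $w_e=\tau_e-k_eT$, Eq.~(\ref{lock}) reads
\[
x_v(n)\le x_u(n-k_e)+w_e<x_v(n)+r .
\]
Let $\theta_v$ be the minimum of $x_v$ over a period. Minimizing each of the three expressions over $n$ gives $\theta_v\le\theta_u+w_e<\theta_v+r$. Since $r\le T$, this means $s_e=\theta_u+w_e-\theta_v\in[0,r)$. Take a large $n$ with $x_v(n)=\theta_v$ and a link that gives equality in (\ref{lock}). For this link $\theta_v\ge\theta_u+w_e$, so $s_e=0$.

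Conversely, given the phases, let $v$ fire at all times $\theta_v+nT\ge -H$, where $H>r+\max_e\tau_e$. These trains satisfy (i)--(iii), with their spikes in $[-H,0]$ as the stimulus. $\square$

\medskip
If $r\le\min_e\tau_e$, this stimulus can be applied to a resting circuit by excitatory pulses alone. Indeed, every input generated during $[-H,0]$ then follows one of the imposed spikes by a time in $[0,r)$.

Summing (\ref{res}) around a loop shows that $T$ divides its delay up to a remainder, to which each node with several inputs contributes less than $r$ and the other nodes contribute nothing. The common divisors of \cite{kanter} are the solutions in which all remainders vanish. Other solutions occur however short the refractory period is. Take a ring of nodes $0,\dots,N-1$ with an extra link from $N-2$ to $0$ and equal delays $\tau$. Put $\theta_i=i\tau$ and $T=N\tau/(N-1)$. The only nonzero remainder is $\tau/(N-1)$, and the phases $\theta_i\equiv-iT/N$ are distinct modulo $T$. For $\tau/(N-1)<r\le\tau$, this circuit with GCD $=1$ therefore supports $N$ clusters.

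Unlike the GCD, the condition of Theorem 3 is NP-hard to decide. It is a periodic scheduling problem \cite{pesp}, and the reduction from graph coloring known for such problems applies. Given a connected undirected graph, replace each edge by two opposite links of delay 2, give each node a self-feedback of delay 3, and set $r=2$ and $T=3$. The self-feedback has zero remainder. The other conditions say that $(\theta_u-\theta_v)\bmod3\in[1,2]$ for adjacent nodes. A proper coloring by $0,1,2$ satisfies them, and any solution with phases in $[0,3)$ gives the proper coloring $\lfloor\theta_v\rfloor$. The rate $1/3$ is thus sustainable exactly when the graph is 3-colorable.

\section{Heterogeneous circuits}
We now ask which state a single stimulus selects. Suppose first that one node $h$ has two incoming links and all other nodes have one. There are then two loops, both through $h$, with delays $a\ge b$. Table~\ref{tab} gives the result for $a=83$ ms and $b=60$ ms. The pacemaker alternates between the loops as $r$ decreases, and the transitions occur at $23,14,9,5,4$ and $1$ ms. These are the remainders in Euclid's algorithm for 83 and 60.

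\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$r$ [ms] & $(23,60]$ & $(14,23]$ & $(9,14]$ & $(5,9]$ & $(4,5]$ & $(1,4]$ & $(0,1]$\\ \hline
shortest period [ms] & 60 & 83 & 60 & 83 & 60 & 83 & 1\\ \hline
spikes per period & 1 & 3 & 3 & 7 & 8 & 18 & 1\\ \hline
\end{tabular}
\end{center}
\caption{Response of a circuit with loops of 83 ms and 60 ms to a single stimulus, from Theorem 4.}
\label{tab}
\end{table}

In general, set $R_0=a$, $R_1=b$ and $R_{i+1}=R_{i-1}-c_iR_i$ with $c_i=\lfloor R_{i-1}/R_i\rfloor$. Set also $(p_0,q_0)=(1,0)$, $(p_1,q_1)=(0,1)$ and $(p_{i+1},q_{i+1})=(p_{i-1},q_{i-1})+c_i(p_i,q_i)$. By induction,
\begin{equation}
p_ia-q_ib=(-1)^iR_i,\qquad |p_{i-1}q_i-p_iq_{i-1}|=1 .
\label{euclid}
\end{equation}

\noindent\textbf{Theorem 4.} \emph{Let $a\ge b\ge r$ be real, and let $j$ be the first index with $R_j<r$. After a single stimulus to $h$, the spike times of $h$ are the numbers $ma+nb$ with integers $m,n\ge0$ and
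\begin{equation}
m<p_j\ \ (j\text{ even}),\qquad n<q_j\ \ (j\text{ odd}).
\label{train}
\end{equation}
If $R_j=0$, the shortest period is GCD$(a,b)$. Otherwise it is $b$, with $p_j$ spikes per period, for even $j$, and it is $a$, with $q_j$ spikes per period, for odd $j$.}

\medskip
The proof is in the Appendix. An approximate resonance condition of the form $|pa-qb|\le\text{const}$ was used in \cite{panchuk} to estimate the regions of coherent firing. Theorem 4 determines which resonance wins and gives every spike, whether or not the firing is evenly spaced.

Theorem 4 also corrects two criteria of \cite{rosin} when they are applied to general circuits. The first takes the number of clusters to be the smallest GCD of a subset of the loops that exceeds $r/\tau$. For loops of five and eight equal links and $r=2.5\tau$, it predicts five clusters. Here $R_2=3\tau$ and $R_3=2\tau$, so the shortest period is $8\tau$ and there are eight clusters. The second criterion is that the GCD state survives if the mismatch between the loops is less than $r$. The circuit of Table~\ref{tab} differs from matched loops of 80 ms and 60 ms by only 3 ms. Yet for $r=8$ ms it fires seven times every 83 ms instead of three times every 60 ms.

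The mismatch accumulates while the stimulus spreads, and a valid criterion must include the mixing time. Consider any circuit, and let $g$ be the GCD of the numbers of links in its loops. Assign to each node $v$ the class $c(v)$, the number of links modulo $g$ in any walk from the stimulated node to $v$. By the theory of nonnegative matrices \cite{brualdi}, there is a least integer $\gamma\ge0$ such that a walk of $m$ links leads from $u$ to $v$ whenever $m\ge\gamma$ and $m\equiv c(v)-c(u)\pmod g$. This is the number of steps in the mixing argument of \cite{kanter}. In the next theorem, delays and refractory periods need be neither uniform nor constant in time.

\medskip\noindent\textbf{Theorem 5.} \emph{Let the delays vary arbitrarily within $[\tau-\epsilon,\tau+\epsilon]$, from link to link and from spike to spike. Let the refractory periods vary arbitrarily within $[r_-,r_+]$. Assume that
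\begin{equation}
2(\gamma+1)\epsilon<r_-,\qquad r_+\le g\tau-(2\gamma+g)\epsilon .
\label{tol}
\end{equation}
Then the response to a single stimulus consists of waves $n=0,1,2,\dots$. In wave $n$, the nodes reachable from the stimulus by $n$ links fire once each, all within a time $2\gamma\epsilon$. For $n\ge\gamma$ these are exactly the nodes of class $n \bmod g$, so the $g$ clusters persist forever with lags of at most $2\gamma\epsilon$. The factor 2 in the first condition cannot be replaced by a smaller constant.}

\medskip
The proof is in the Appendix. The four-node circuit of the previous section has $\gamma=10$. With $\tau=20$ ms and $r=8$ ms, it keeps a single cluster under any fluctuations of up to $0.36$ ms per link.

\section{Concluding remarks}
Matched delays are not needed for a nonlocal law of synchronization. A common refractory period prevents two successive spikes on a link from being absorbed by the same spike of the target. The winding numbers can therefore only increase, and once they saturate a set of pacemaker loops times the whole circuit. The GCD of these loops replaces the GCD of all loops. The alternation of periods in Table~\ref{tab} is a prediction that could be tested in electronic circuits with an adjustable refractory period \cite{rosin}.

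The common refractory period cannot be dropped from Theorem 1. If two coupled nodes each have a self-feedback whose delay equals their own refractory period, then each fires at its own rate, and the two rates may be incommensurate. We have not treated inhibition, the summation of subthreshold inputs, or Hodgkin Huxley dynamics. For three or more loops and delays outside the range (\ref{tol}), we have no closed formula for the state selected by a single stimulus or for the length of the transient.

\section{Appendix}
\noindent\textbf{Proof of Theorem 1(b,c):}
Choose $n_*$ such that part (a) holds for $n\ge n_*$, and call the finitely many spikes with $n<n_*$ early. For every other spike $(v,n)$ choose a parent $(u,n-k_e)$ that gives equality in (\ref{lock}). A parent is earlier by at least $\min_e\tau_e$, so the line of ancestors of $(v,n)$ ends at an early spike $(z,n')$. It traces a walk $W$ from $z$ to $v$ with $k(W)=n-n'$, where link quantities are summed along walks. Both $k(W)$ and the number of links in $W$ tend to infinity with $n$. Any walk can be reduced to a path without repeated nodes by cutting out loops one at a time. There are finitely many such paths, so some loop has $k(C)>0$.

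Define $T$ by the minimum in (\ref{T}), and put $w_e=\tau_e-k_eT$ and $x_v(n)=t_v(n)-nT$. Then $w(C)=0$ for pacemaker loops and $w(C)>0$ for all other loops, including those with $k(C)\le0$. For any fixed walk $W$ from $u$ to $v$, Eq.~(\ref{lock}) gives
\begin{equation}
x_v(n+k(W))\le x_u(n)+w(W)\quad\text{for all large } n.
\label{walk}
\end{equation}
Along a line of ancestors this relation is an equality.

\emph{Step 1: the $x_v(n)$ take finitely many values.} If $u$ lies on a pacemaker loop $C$, then $x_u(n+k(C))\le x_u(n)$ for large $n$, so $x_u$ is bounded above. By (\ref{walk}) and strong connectivity, every $x_v$ is bounded above. Cutting the loops out of the ancestral walk of $(v,n)$, in any order, gives
\[
x_v(n)=x_z(n')+w(\text{path})+\sum_{\text{loops cut out}}w(C).
\]
The first two terms range over a finite set, and all terms of the sum are nonnegative. The upper bound on $x_v$ therefore limits the number of non-pacemaker loops in the sum to a constant $B$. Only finitely many values remain.

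\emph{Step 2: nodes on pacemaker loops.} A nonincreasing sequence with finitely many values is eventually constant. Hence $x_u(n+k(C))=x_u(n)$ for large $n$ when $u$ lies on a pacemaker loop $C$. This equality is the sum of the inequalities (\ref{walk}) for the links of $C$, so each of them is an equality:
\begin{equation}
t_v(n+k_e)=t_u(n)+\tau_e\quad\text{for } e:u\to v \text{ in } C \text{ and large } n.
\label{copy}
\end{equation}
Thus only finitely many inputs are discarded on $C$. Conversely, if a loop $C$ has this property, then (\ref{copy}) holds on it. It follows that $k(C)>0$ and $x_u(n+k(C))=x_u(n)+w(C)$ for large $n$, and Step 1 forces $w(C)=0$.

The integers $d$ with $x_u(n+d)=x_u(n)$ for all large $n$ form a subgroup of $\mathbb Z$. By (\ref{copy}), the nodes of group $j$ fire shifted copies of one train, so this subgroup is the same for all of them. It contains $k(C)$ for each pacemaker loop of the group, and hence the GCD of these numbers, which is $G_j/T$. In particular, $K=P/T$ is an eventual period of $x_u$ for every node $u$ on a pacemaker loop.

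\emph{Step 3: the other nodes.} For large $n$, the last $N(B+1)$ links of the ancestral walk of $(v,n)$ visit a node on a pacemaker loop. Otherwise each of $B+1$ consecutive blocks of $N$ links would contain a non-pacemaker loop, and cutting these out first would contradict Step 1. Hence
\[
x_v(n)=x_u(n-k(W))+w(W),
\]
where $u$ is on a pacemaker loop and $W$ is one of the finitely many walks with at most $N(B+1)$ links. By (\ref{walk}) and Step 2, for large $n$,
\[
x_v(n+K)\le x_u(n+K-k(W))+w(W)=x_v(n).
\]
By Step 1, equality holds eventually. Thus $t_v(n+K)=t_v(n)+KT$ for all $v$ and large $n$. The circuit has period $P=KT$ and mean interspike interval $T$, and $T\ge r$ by (i). $\square$

\medskip\noindent\textbf{Proof of Theorem 4:}
A node with one incoming link receives inputs at least $r$ apart and relays all of them. Hence a spike of $h$ at time $t$ returns as inputs at $t+a$ and $t+b$. The remainders $R_i$ reach zero or tend to zero, so $j$ exists, and $j\ge2$. Write $p=p_j\ge1$ and $q=q_j\ge1$. Let $j$ be even. We check (i)--(iii) for the set (\ref{train}).

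Condition (i) is the classical best approximation property of continued fractions. Two different pairs $(m,n)$ give times that differ by $xa-yb$, with $|x|<p$ and $(x,y)\ne(0,0)$. By (\ref{euclid}) we can write $(x,y)=\alpha(p_{j-1},q_{j-1})+\beta(p,q)$ with integers $\alpha,\beta$. If $\alpha=0$ or $\alpha\beta>0$, then $|x|\ge p$, which is excluded. So $\alpha\ne0$ and $\alpha\beta\le0$, and
\[
|xa-yb|=|\alpha R_{j-1}-\beta R_j|\ge R_{j-1}\ge r .
\]
Condition (ii) holds because a positive $m$ or $n$ can be lowered by one within the set. For (iii), adding $a$ or $b$ to a time in the set gives another time in the set, except when $a$ is added and $m=p-1$. That input arrives at
\begin{equation}
pa+nb=(n+q)b+R_j ,
\label{discard}
\end{equation}
which follows the spike at $(n+q)b$ by $R_j<r$.

The train eventually has period $b$, with $p$ spikes per period. If $R_j>0$, the times (\ref{discard}) are exactly the discarded inputs. Every period of the train is also a period of these times, so $b$ is the shortest period. If $R_j=0$, the set is closed under adding $a$ and $b$, so it eventually consists of all multiples of GCD$(a,b)$.

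For odd $j$ the same argument applies with $|y|<q$ in place of $|x|<p$, and with $ma+qb=(m+p)a+R_j$ in place of (\ref{discard}). $\square$

\medskip\noindent\textbf{Proof of Theorem 5:}
Let $V_n$ be the set of nodes reachable from the stimulated node by walks of $n$ links. We define candidate spike times $D_v(n)$ for $v\in V_n$. The stimulated node has $D(0)=0$, and
\[
D_v(n)=\min\{D_u(n-1)+d_e(n-1):\ e:u\to v,\ u\in V_{n-1}\},
\]
where $d_e(n-1)\in[\tau-\epsilon,\tau+\epsilon]$ is the delay of that transmission. We claim that
\begin{equation}
D_u(n)-D_v(n)\le2\gamma\epsilon\quad\text{for all } u,v\in V_n .
\label{spread}
\end{equation}
For $n\le\gamma$, both times lie within $n\epsilon$ of $n\tau$. For $n>\gamma$, follow minimizing links back from $v$ for $\gamma$ steps, to a node $z\in V_{n-\gamma}$. Then $D_v(n)\ge D_z(n-\gamma)+\gamma(\tau-\epsilon)$. Since $c(u)-c(z)\equiv\gamma \pmod g$, a walk of $\gamma$ links also leads from $z$ to $u$, so $D_u(n)\le D_z(n-\gamma)+\gamma(\tau+\epsilon)$. This proves (\ref{spread}).

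By (\ref{spread}), every input of wave $n$ reaches $v$ between $D_v(n)$ and $D_v(n)+2(\gamma+1)\epsilon<D_v(n)+r_-$. This is condition (iii), and (ii) holds by construction. If $v$ belongs to $V_n$ and $V_{n'}$ with $n'>n$, then $n'-n\ge g$. Following minimizing links back from $(v,n')$ to a node $z\in V_n$ gives
\[
D_v(n')\ge D_z(n)+g(\tau-\epsilon)\ge D_v(n)+g\tau-(2\gamma+g)\epsilon\ge D_v(n)+r_+ .
\]
This is condition (i), so the candidate times are the actual spikes.

For optimality, take rings of $q\ge2$ and $q+1$ links that share only the stimulated node $h$, and put $M=q(q+1)$. Every node is at most $q$ links from $h$ in each direction, and every integer from $q(q-1)$ upward is a sum of terms $q$ and $q+1$. Hence $g=1$ and $\gamma\le M$. Take $r_-=r_+=r=\tau/3$ and $\epsilon=r/(2M)$, so that the second condition of (\ref{tol}) holds. Give the links of the short ring the delay $\tau-\epsilon$ and those of the long ring the delay $\tau+\epsilon$.

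For $n<M$, the inputs of wave $n$ lie less than $r/2$ from $n\tau$, so these waves proceed as above. The only closed walk at $h$ with $M-q$ links stays on the short ring, and the only one with $M-q-1$ links stays on the long ring. In wave $M$, the node $h$ therefore receives inputs at $M(\tau-\epsilon)$ and $M(\tau+\epsilon)$. They are exactly $r$ apart, so $h$ fires twice and the conclusion fails. Since $(\gamma+1)\epsilon/r\le(M+1)/(2M)$, which tends to $1/2$ as $q\to\infty$, no constant smaller than 2 suffices. $\square$

\end{document}
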